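\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{F}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\Fp}{{\bf p}}
\newcommand{\pr}{{\rm pr}\,}
\newcommand{\cdim}{{\rm cdim}\,}
\newcommand{\inv}{^{-1}}
\newcommand{\subs}{\subseteq}
\newtheorem{pkt}{}[section]
\newcommand{\bpk}{\begin{pkt}\rm }
\newcommand{\epk}{\end{pkt}}

\title{Weakly special subvarieties and the Trichotomy\\ by comparison of jets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zilber's theorem that the weakly special subvarieties of a special covering form a Zariski geometry obeying the Trichotomy principle. The chain rule replaces the classification theorems of Hrushovski--Zilber and Peterzil--Starchenko.
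\end{abstract}

\section{Introduction}

\bpk
To a holomorphic covering $\Fp:\U\to\X$ of an algebraic variety, equipped with a semi-algebraic fundamental domain, B.~Zilber \cite{Z} attaches a family of {\em weakly special} subvarieties of the powers of $\X$. His main result has three parts, Theorems 4.11, 4.14 and 5.17 of \cite{Z}. The weakly special varieties form a Zariski structure. A simple one, $Y$, is either locally modular or a curve with its full algebraic structure. Finally, the picture lifts to $\U$, and in the second case $\Fp$ is algebraic over $Y$. These are Theorems \ref{thmA}, \ref{thmB} and \ref{thmC} below.

In the non locally modular case the original proof obtains a field from the Hrushovski--Zilber theorem, identifies it with $\C$, and concludes that $Y$ is a curve. It then applies the Peterzil--Starchenko trichotomy to show that $\Fp$ is algebraic over $Y$.

We reverse the order and use neither theorem. Failure of local modularity gives an infinite family of correspondences on $Y$ through one fixed point. A jet at this point determines the parameter of a correspondence up to finitely many choices. The jet can be computed semi-algebraically both on $\X$ and on $\U$, and, {\em since the point is fixed}, the two answers differ by a polynomial map. Hence $\Fp$ is semi-algebraic over $Y$ (Proposition~\ref{jets}), and the classification follows in a few lines. Apart from Fact~\ref{family} we use only textbook model theory and textbook algebraic, semi-algebraic and complex analytic geometry \cite{Ma,vdD,Ch}.
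\epk

\bpk
The statements of \cite{Z} need two corrections. First, the fundamental domain must be understood to be locally finite. This is not among the conditions listed there, but Theorem 4.11 is false without it (Example~\ref{exLF}). Secondly, part (i) of Theorem 5.17, the Zariski axioms on $\U$, is false in the generality stated (Examples~\ref{exU}). We prove that, for analytically irreducible co-special sets, it holds exactly when the proposed closed sets include $\U$ and are stable under intersection, and we verify this condition for the classical coverings. No other part of the result needs this condition.
\epk

\section{Trichotomy theorems and jets}

\bpk\label{family}
Algebraic closure makes a strongly minimal set a pregeometry. It is {\em locally modular} if it becomes modular after naming parameters; this covers the trivial and the linear types of the Trichotomy. Our starting point, as in \cite{Z}, is the standard description of the remaining case by plane curves. See \cite[\S8.2]{Ma} or \cite[\S2]{Ca}.

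\medskip
{\bf Fact.} {\em Let $Y$ be a strongly minimal set in a saturated structure, not locally modular. Then there are sets $L\subs Y^l$ and $C\subs L\times Y^2$, definable with parameters, such that $L$ has Morley rank at least $2$, every fibre $C_t$ has rank $1$, and}
$$\mbox{for each $t\in L$ only finitely many $s\in L$ have $C_s\cap C_t$ infinite.}\eqno(*)$$
\epk

\bpk
Producing a field from such a family is hard. E.~Hrushovski and B.~Zilber \cite{HZ} did it for Zariski geometries, and Y.~Peterzil and S.~Starchenko \cite{PS} proved the o-minimal analogue. More recently A.~Hasson and D.~Sustretov \cite{HS} treated reducts of algebraic curves, and B.~Castle \cite{Ca} all strongly minimal structures interpreted in $\C$. Castle's theorem could replace \cite{HZ} in Zilber's proof. Both \cite{HS} and \cite{Ca}, following E.~Rabinovich, study slopes of curves through a point, and we borrow this device. Their main difficulty is to recognise tangency inside the reduct. We shall only need tangency to be semi-algebraic, which is evident.
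\epk

\bpk
The closest precedent for our argument is the theorem of F.~Campana and A.~Fujiki on compact analytic cycles through a point, which is proved by taking jets (see \cite{Mo}). A.~Pillay \cite{Pi} deduced from it the dichotomy for compact complex spaces without Zariski geometries, and A.~Pillay and M.~Ziegler \cite{PZ} did the same for differential and difference fields. Jets of algebraic families are also used to prove algebraicity of maps in CR geometry, as in D.~Zaitsev's \cite{Za}. Here the idea is applied to the two semi-algebraic structures related by $\Fp$. The use of irreducible components of preimages as closed sets on a cover goes back to M.~Gavrilovich \cite{Ga}.
\epk

\section{Special coverings and tame sets}

\bpk\label{setting} {\bf The setting.}
Let $\U\subs\C^m$ be open, $\X$ a smooth irreducible complex variety, and $\Fp:\U\to\X$ a holomorphic surjection. Its fibres are discrete and are the orbits of a group $\Gamma$ acting discontinuously by biholomorphisms. We are given a semi-algebraic fundamental domain $\V$, with semi-algebraic closure $\overline\V$ in $\U$, such that
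\begin{itemize}
\item the translates $\gamma\V$ form a locally finite cover of $\U$;
\item every $\gamma\in\Gamma$ is semi-algebraic on $\overline\V$;
\item $\Delta=\{\gamma:\gamma\overline\V\cap\overline\V\ne\emptyset\}$ is finite.
\end{itemize}
We also write $\Fp$ for the maps $\U^n\to\X^n$. Since $\dim\U=\dim\X$ and the fibres are discrete, $\Fp$ is open and is locally a finite map. In particular it preserves dimension. Unqualified topological terms refer to the metric topology, and $\dim$ is complex dimension.
\epk

\bpk\label{tame} {\bf Definition.}
Let $\Omega$ be the interior of $\Delta\overline\V$. It is semi-algebraic, and every $\gamma$ is semi-algebraic on it. By local finiteness a small neighbourhood of $u\in\overline\V$ meets only those $\gamma\overline\V$ which contain $u$. Thus $\overline\V\subs\Omega\subs\Delta\Delta\V$. For $A\subs\X^n$ put
$$A^\sharp=\Fp\inv(A)\cap\Omega^n,$$
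and call $A$ {\bf tame} if $A^\sharp$ is semi-algebraic. By the inclusions above, this is the same as asking that $\Fp\inv(A)\cap\V^n$ be semi-algebraic.

Points and the diagonal are tame because $\Delta$ is finite. Since $\Fp(\Omega)=\X$, the operation $\sharp$ commutes with Boolean operations, products, permutations of coordinates and projections. All of these therefore preserve tameness.
\epk

The next three lemmas are routine.

\bpk\label{nash} {\bf Lemma.} {\em Let $A$ be a closed complex analytic subset of an open set $G\subs\C^N$, with $A$ and $G$ semi-algebraic. Then $A$ has finitely many irreducible components. Each is semi-algebraic and has the same dimension as its Zariski closure.}

{\bf Proof.} A point of $A$ is regular when near it $A$ is the graph of a holomorphic map over a coordinate subspace. This is a first-order condition over $\R$. So the regular locus has finitely many connected components, all semi-algebraic, and their closures in $G$ are the irreducible components. For the last assertion it suffices to see that a holomorphic semi-algebraic function $f$ near $0\in\C^d$ is algebraic. On $\R^d$ its real and imaginary parts are algebraic, so $P(z,f(z))=0$ for some polynomial $P\neq 0$ and all small real $z$. Then this holds identically. $\Box$
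\epk

\bpk\label{select} {\bf Lemma.} {\em Let $K$ and $H\subs K\times\X^n$ be semi-algebraic, $H$ having finite fibres over $K$. If $f:K\to\X^n$ is continuous and $(v,f(v))\in H$ for a dense set of $v\in K$, then $f$ is semi-algebraic.}

{\bf Proof.} Partition $K$ into finitely many cells over each of which $H$ is a finite disjoint union of graphs of continuous semi-algebraic maps. The interiors of the cells in $K$ have dense union. On a connected component of such an interior, the sets where $f$ agrees with the various maps are closed and disjoint, and their union is dense. So $f$ equals one of the maps there. The graph of $f$ is the closure in $K\times\X^n$ of these finitely many pieces. $\Box$
\epk

\bpk\label{sheets}
For an irreducible Zariski closed $S\subs\X^n$, call the irreducible components of $\Fp\inv(S)$ the {\bf sheets over} $S$.

\medskip
{\bf Lemma.} {\em {\rm(i)} If a closed analytic $A\subs\U^n$ is invariant under $1\times\Gamma^{n-l}$, $0\le l<n$, then its image in $\U^l\times\X^{n-l}$ is closed analytic.

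{\rm(ii)} $\Gamma^n$ permutes the sheets over $S$ transitively. Each maps onto $S$, has dimension $\dim S$, and contains a sheet over any given irreducible closed subvariety of $S$.}

{\bf Proof.} (i) Locally ${\rm id}\times\Fp$ is a finite surjection $O\to O'$ of open sets. By invariance the image of $A$ meets $O'$ in the image of $A\cap O$, which is analytic by the finite mapping theorem.

(ii) Let $T$ be a sheet and $A$ the union of the sheets which are not translates of $T$. By (i), $S$ is the union of the analytic sets $\Fp(\Gamma^nT)$ and $\Fp(A)$. The second is not $S$, since $A$ is invariant and does not contain $T$. As $S$ is analytically irreducible, $\Fp(T)=S$, that is, $\Fp\inv(S)=\Gamma^nT$. Finally, a sheet over a subvariety lies in some translate of $T$, and we translate it back. $\Box$
\epk

\section{The weakly special geometry on $\X$}

\bpk\label{defX} {\bf Definition.}
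A {\bf weakly special} set is a tame irreducible Zariski closed subset of some $\X^n$. Finite unions of these are called {\bf w-closed}, and $\X_{S_w}$ is the structure on $\X$ having them as relations.

Every point is named in $\X_{S_w}$, so to speak of saturation or of algebraic closure one has to restrict the language. Let $k$ range over the countable algebraically closed subfields of $\C$ over which the varieties under discussion are defined. Let $\X_k$ be the reduct to the weakly special sets defined over $k$. Every countable part of the language lies in some $\X_k$, and saturation and pregeometries will refer to these reducts.
\epk

\bpk\label{definable} {\bf Lemma.} {\em A set $A\subs\X^n$ is definable in $\X_{S_w}$ if and only if it is tame and constructible. In that case its Zariski closure $\overline A$ is w-closed, and $A$ is a Boolean combination of weakly special sets.}

{\bf Proof.} Definable sets are tame by \ref{tame} and constructible by Chevalley's theorem. Conversely, let $A$ be tame and constructible. Then $\overline A$ is also its metric closure. Since $\Fp$ is open, $\overline A^{\,\sharp}$ is the closure of $A^\sharp$ in $\Omega^n$, so it is semi-algebraic.

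Let $S$ be a component of $\overline A$ and $S'$ the union of the others. Each irreducible component of $\overline A^{\,\sharp}$ lies in $S^\sharp$ or in $S'^\sharp$. Those lying in $S^\sharp$ cover its dense subset $(S\setminus S')^\sharp$, hence all of it. By \ref{nash}, $S$ is tame. Now write $A=\overline A\setminus(\overline A\setminus A)$ and use induction on dimension. $\Box$
\epk

\bpk\label{thmA} {\bf Theorem.} {\em $\X_{S_w}$ is a Noetherian Zariski structure. It has quantifier elimination and is saturated in the sense of \ref{defX}.}

{\bf Proof.} We check the axioms of \cite[\S3.1]{Zb}. By \ref{definable} the w-closed sets are the definable Zariski closed sets. So they include $\X$, the points and the diagonal, and they are stable under finite unions, intersections, products, permutations and passage to fibres. Moreover closure and irreducibility of definable sets have their usual algebro-geometric meaning. Hence the descending chain condition and the dimension axioms, including the addition formula, are inherited from algebraic geometry.

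It remains to see, for irreducible locally closed definable $S$ and a projection ${\rm pr}$, that outside a proper w-closed subset of $R=\overline{\pr S}$ the fibres of $S$ are non-empty of dimension $e=\dim S-\dim R$. The set of points of $R$ where this fails is constructible and not dense. It is tame, since the condition that a fibre of $S^\sharp$ have real dimension $2e$ is semi-algebraic. Its Zariski closure is the required subset.

Quantifier elimination is \ref{definable}. It holds in each $\X_k$ too, as closures and components remain defined over $k$. Saturation is inherited from the field $\C$ with constants for $k$. $\Box$
\epk

\bpk\label{exLF} {\bf Example.}
Local finiteness cannot be omitted. Let $\Fp:\C^4\to\C^\times\times\C^3$ send $(u,a,b,c)$ to $(z,a,b,c)$, $z=e^{2\pi iu}$. Let $\V=\{h\le{\rm Re}\,u<h+1\}$, where $h=|c|$ if $|b|\le|a|$ and $h=1/(|b|-|a|)$ otherwise. Then $\overline\V=\{h\le{\rm Re}\,u\le h+1\}$, $\Delta=\{0,\pm1\}$, and conditions A--C of \cite[3.1]{Z} hold. The set
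$$R=\{z=z',\ a=a'=0,\ b=b'\ne0\}\subs\X^2$$
is the projection of the weakly special subset of $\X^3$ obtained by replacing $b\ne0$ with $bb''=1$. If $R$ were a finite union of differences of w-closed sets, $\overline R$ would be weakly special. But the set of values of $u-u'$ on $\Fp\inv(\overline R)\cap\V^2$ is $\Z$.
\epk

\bpk\label{simple}
A weakly special $Y\subs\X^n$ is {\bf simple} if it is infinite and its proper weakly special subsets are points. By \ref{definable} it is then strongly minimal. Put $d=\dim Y$. A definable subset of $Y^r$ of Morley rank $\rho$ has dimension $d\rho$. This follows by induction on $r$, since its fibres over $Y^{r-1}$ are finite or cofinite.
\epk

We come to the main step.

\bpk\label{jets} {\bf Proposition.} {\em If $Y$ is simple and not locally modular, then $\Fp:Y^\sharp\to Y$ is semi-algebraic.}

{\bf Proof.} {\em The family.} Take $C\subs L\times Y^2$ from \ref{family}, so that $\dim L\ge2d$ and $\dim C=\dim L+d$. Using \ref{definable}, replace $C$ by an irreducible locally closed definable subset of the same dimension, and $L$ by its projection. This preserves $(*)$ and both dimensions, and $C_t$ is infinite for generic $t$.

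One of the maps $C\to\overline L\times Y$, $(t,y_1,y_2)\mapsto(t,y_i)$, is dominant. Otherwise both projections of a generic $C_t$ would be non-dense in $Y$, hence finite. Say it is the first, and call it $\pi$. By dimension, $\pi$ is generically \'etale. The projection $C\to Y^2$ is dominant too. Otherwise its image would lie in an irreducible variety of dimension $d$, and any two infinite $C_t$ would have infinite intersection, contrary to $(*)$.

\smallskip
{\em Two charts.} Choose a smooth Zariski open $Y_0\ne\emptyset$ in $Y$ with an \'etale morphism $z:Y_0\to\C^d$. Near a regular point, $Y_0^\sharp$ is a graph over a ball $D\subs\C^d$. This gives a holomorphic semi-algebraic map $\sigma:D\to Y_0^\sharp$. The map $\varphi=\Fp\circ\sigma$ has discrete fibres. Passing to a smaller ball inside $D$, we may assume that it is a biholomorphism onto an open set $O\subs Y_0$ on which $z$ is injective.

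\smallskip
{\em Fixing a point.} Let $C^\circ$ be a dense Zariski open subset of $C$ on which $\pi$ is \'etale, $t$ is a smooth point of $\overline L$, and $y_1,y_2\in Y_0$. Its image in $Y^2$ is constructible and dense, so contains a point $x=(x_1,x_2)\in O^2$. Write $x_i=\varphi(a_i)$. Let $B^\circ$ be an irreducible component of $\{t:(t,x)\in C^\circ\}$ and $B$ its Zariski closure. Then $B$ is a component of the closure of the definable set $\{t:(t,x)\in C\}$. Hence it is weakly special, and
$$\dim B\ge\dim C-2d\ge d>0.$$

\smallskip
{\em Jets on $\X$.} For $t\in B^\circ$ the set $C_t$ is, near $x$, the graph of a holomorphic germ $f_t:(Y,x_1)\to(Y,x_2)$. Let $J_N(t)$ be the tuple of partial derivatives of order at most $N$ of $z\circ f_t\circ z\inv$ at $z(x_1)$. These are regular functions on $B^\circ$. Indeed, the vector fields $\partial/\partial z_i$ lift through $\pi$ to regular vector fields on $C^\circ$, and we are applying them repeatedly to $z(y_2)$.

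The Zariski closed sets $\{(s,t):J_N(s)=J_N(t)\}$ of $B^\circ\times B^\circ$ decrease with $N$. Fix $N$ at which they have stabilised. Then $J_N(s)=J_N(t)$ implies $f_s=f_t$, so by $(*)$ the map $J_N$ has finite fibres.

\smallskip
{\em Jets on $\U$.} The sets
$$G_v=\{(w_1,w_2)\in D^2:(v,\sigma(w_1),\sigma(w_2))\in C^\sharp\},\qquad v\in B^\sharp,$$
form a semi-algebraic family. If $t=\Fp(v)\in B^\circ$, then near $(a_1,a_2)$ the set $G_v$ is the graph of $g=\varphi\inv\circ f_t\circ\varphi$, and
$$z\circ f_t\circ z\inv=\psi\circ g\circ\psi\inv,\qquad\mbox{where }\psi=z\circ\varphi.$$
By the chain rule, for all holomorphic germs $g$ with $g(a_1)=a_2$, the $N$-jet of $\psi\circ g\circ\psi\inv$ at $\psi(a_1)$ is obtained from the $N$-jet of $g$ at $a_1$ by one polynomial map $\Phi$. The function $\psi$ enters $\Phi$ only through finitely many constants, its derivatives at $a_1$ and $a_2$.

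\smallskip
{\em Comparison.} Let $H$ consist of the pairs $(v,t)\in B^\sharp\times B^\circ$ such that $G_v$ is, near $(a_1,a_2)$, the graph of a holomorphic germ $g$ with $g(a_1)=a_2$ and
$$\Phi(\mbox{$N$-jet of $g$ at $a_1$})=J_N(t).$$
This is a first-order condition over $\R$, so $H$ is semi-algebraic. Its fibres over $B^\sharp$ are finite, because those of $J_N$ are. It contains $(v,\Fp(v))$ whenever $\Fp(v)\in B^\circ$, and such $v$ are dense in $B^\sharp$ since $\Fp$ is open. By \ref{select}, $\Fp$ is semi-algebraic on $B^\sharp$.

Finally, $B\subs Y^l$ is infinite, so its projection to one of the factors is a cofinite set $Y_1\subs Y$. Projecting the graph of $\Fp$ we find that $\Fp$ is semi-algebraic on $Y_1^\sharp$, and $Y^\sharp\setminus Y_1^\sharp$ is finite. $\Box$
\epk

\bpk\label{thmB} {\bf Theorem.} {\em The geometry of a simple weakly special set $Y$ is trivial, linear, or of algebro-geometric type. In the last case $Y$ is a curve and all irreducible Zariski closed subsets of all $Y^r$ are weakly special.}

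{\bf Proof.} Suppose $Y$ is not locally modular. By \ref{jets} every Zariski closed subset of $Y^r$ is tame. In particular an irreducible closed curve in $Y$ is weakly special, and by simplicity it equals $Y$. $\Box$
\epk

\section{The co-special geometry on $\U$}

\bpk\label{defU} {\bf Definition.}
A {\bf weakly co-special} set is a sheet over a weakly special set. The terms {\bf w-closed} and {\bf simple} and the structure $\U_{S_w}$ are defined from these sets as on $\X$. If $S$ is weakly special, then \ref{nash}, applied to the translates of $S^\sharp$, shows that only finitely many sheets over $S$ meet $\Omega^n$, and that each sheet has Zariski closure of dimension $\dim S$.

Analytically irreducible co-special sets are those of \cite[2.22]{Z}. In \cite[5.7]{Z} a sheet $T$ over $S$ is enlarged to $T^+=\Fp\inv(S)\cap Z$, where $Z$ is the Zariski closure of $T$. The two notions agree whenever $Z\cap\U^n$ is irreducible; for the general case see \ref{exU} and \ref{plus}.

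For the w-closed sets to be the closed sets of a topology it is necessary that
$$\mbox{$\U$ and the intersection of any two weakly co-special sets are w-closed.}\eqno({\rm T})$$
\epk

\bpk\label{exU} {\bf Examples.}
1. Condition (T) can fail, with either notion. Take $\U=\X=\C^2$ and $\Fp(a,b)=(a,b^2+e^a)$, with $\Gamma$ generated by $\gamma(a,b)=(a,-b)$ and $\V=\{{\rm Im}\,b\ge0\}$. The diagonal and the graph of $\gamma$ are weakly co-special. They meet in a line whose image is the transcendental curve $\{(a,e^a,a,e^a)\}$.

2. For the sets $T^+$ the projection axiom (Z1) below can fail. Let $\U=\{{\rm Im}\,\tau>0\}\cup\{{\rm Im}\,\tau<-1\}$, with $\Fp=j(\tau)$ on the first half-plane and $\Fp=j(-\tau-i)$ on the second. Here $\Gamma={\rm PSL}_2(\Z)\times\Z/2$ and $\V$ is the usual domain. The set $\{\tau\tau'=-1\}\cap\U^2$ is of the form $T^+$ and projects onto the first half-plane. But the only infinite set $T^+$ in $\U$ is $\U$ itself.
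\epk

\bpk\label{inter} {\bf Lemma.} {\em Condition {\rm(T)} holds provided that

{\rm(a)} $\U$ is the complement of a closed analytic subset in a semi-algebraic open set $\U_0$, and

{\rm(b)} $\Fp$ is a local biholomorphism $\U\to\X'$ followed by a finite morphism of varieties $q:\X'\to\X$.}

\smallskip
This covers exponential maps of semi-abelian varieties ($\X'=\X$) and arithmetic varieties ($\X'$ the quotient by a torsion-free subgroup of finite index).

\smallskip
{\bf Proof.} Let $T_1,T_2\subs\U^n$ be sheets over weakly special $S_1,S_2$, with Zariski closures $Z_1,Z_2$. Removing an analytic subset does not split an irreducible analytic set. So $T_i$ is the trace on $\U^n$ of a component of $Z_i\cap\U_0^n$, and \ref{nash} shows that $T_1\cap T_2$ has finitely many components. So has $\U$, and its components are sheets over $\X$.

Let $K$ be a component of $T_1\cap T_2$. Let $N_i$ be the normalisation of $q\inv(S_i)$. Its pull-back to $\U^n$ is the normalisation of $\Fp\inv(S_i)$, so $T_i$ is the image of a connected component of this pull-back. Hence $T_1\cap T_2$ is the image, under a finite map, of an open and closed subset of the pull-back of $W=N_1\times_{\X'^n}N_2$. The latter pull-back is locally isomorphic to $W$. Thus $\Fp(K)$ lies in the image $P\subs\X^n$ of a component of $W$ of dimension $\dim K$, and $K$ is a sheet over $P$.

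By \ref{sheets}, $P^\sharp$ is the union of the sets $\gamma K\cap\Omega^n$. Each is a union of components of $\gamma T_1\cap\gamma T_2\cap\Omega^n$. There are only finitely many such intersections and they are semi-algebraic, so $P$ is tame by \ref{nash}. $\Box$
\epk

\bpk\label{proj}
Points and products of weakly co-special sets are weakly co-special. Under (T) the diagonal of $\U^2$ is w-closed, and w-closed sets are stable under finite unions, intersections, products, permutations and passage to fibres.

\medskip
{\bf Lemma.} {\em Assume {\rm(T)}. Let $T\subs\U^n$ be weakly co-special and ${\rm pr}:\U^n\to\U^l$ a projection. Then $\pr T$ lies in a weakly co-special set $T'$ such that, outside countably many proper weakly co-special subsets of $T'$, the fibres of $T$ are non-empty of dimension $\dim T-\dim T'$.}

{\bf Proof.} Let $S=\Fp(T)$ and $R=\overline{\pr S}$. Being irreducible, $T$ projects into a single sheet $T'$ over $R$. After a translation, $T'$ meets $\Omega^l$.

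First, $\pr T$ contains a dense open subset of $T'$. To see this, choose an irreducible closed subvariety $S_1\subs S$ which dominates $R$ and is finite over a dense Zariski open $R^\circ\subs R$. Take a sheet $T_1\subs T$ over $S_1$. By \ref{sheets}(i), applied to $(1\times\Gamma^{n-l})T_1$, the image of $T_1$ in $\U^l\times\X^{n-l}$ is closed analytic. It has dimension $\dim R$ and is finite over the irreducible set $T'\cap\Fp\inv(R^\circ)$, so its projection covers that set.

Let $\Lambda\subs\Gamma^l$ be the stabiliser of $T'$ and
$$A=\bigcap_{\lambda\in\Lambda}\lambda\,\pr T.$$
Each $\lambda\,\pr T$ is dense in $T'$, so meets $\Omega^l$. It is therefore the projection of a sheet $(\lambda,\gamma)T$ which meets $\Omega^n$. There are finitely many such sheets. Hence $A$ contains a dense open subset of $T'$, and $A$ is the projection of a w-closed set, the fibre product of these sheets over $\U^l$. One component $T^*$ of this product must lie over a variety $S^*$ which dominates $R$.

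By \ref{thmA}, outside a proper w-closed $P\subset R$ the fibres of $S^*$ are non-empty and those of $S$ have dimension $\dim S-\dim R$. Remove from $T'$ the set $\Fp\inv(P)$ and all other sheets over $R$. By (T) we have removed countably many proper weakly co-special subsets. If $u$ is a remaining point, then by transitivity on the sheets over $S^*$,
$$u\in\lambda\,\pr T^*\subs\lambda A\subs\lambda T'\quad\mbox{for some }\lambda\in\Gamma^l.$$
This forces $\lambda T'=T'$, so $u\in\lambda A=A\subs\pr T$. The fibre of $T$ over $u$ has dimension at most that of $S$ over $\Fp(u)$, which is $\dim T-\dim T'$. The opposite inequality holds for every non-empty fibre. $\Box$
\epk

\bpk\label{axioms}
The assertion that $\U_{S_w}$ is an analytic Zariski structure is made precise in \cite[5.15, 5.17]{Z} by B.~Elsner's notion of an {\bf $\omega_1$-proper Zariski geometry}, without presmoothness. Every countable family of Boolean combinations of w-closed sets with the finite intersection property must have a common point, and:
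\begin{itemize}
\item[(Z0)] the w-closed sets form Noetherian topologies on the $\U^n$;
\item[(Z1)] the projection of a w-closed set contains its w-closure, apart from countably many w-closed sets of smaller dimension;
\item[(Z2)] if $T$ is simple and $E\subs\U^l\times T$ is w-closed, the fibres of $E$ over $\U^l$ other than $T$ are finite of bounded size.
\end{itemize}

Fix $k$ as in \ref{defX}. For a tuple $x$ from $\X$, let $\cdim x$ be the least dimension of a weakly special $k$-variety containing $x$. For a tuple $u$ from $\U$, define $\cdim u$ in the same way by sheets over such varieties. On a simple set, $b$ is in the closure of a tuple $a$ when $\cdim(a,b)=\cdim a$. On $Y\subs\X^n$ this is algebraic closure in $\X_k$, by \ref{thmA} and \ref{simple}.
\epk

\bpk\label{thmC} {\bf Theorem.} {\em
{\rm(i)} $\U_{S_w}$ is an $\omega_1$-proper Zariski geometry if and only if {\rm(T)} holds.

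{\rm(ii)} If $T\subs\U^n$ is simple, so is $Y=\Fp(T)$, and $\Fp$ induces an isomorphism of their combinatorial geometries.

{\rm(iii)} The geometry of $T$ is trivial, linear, or of algebro-geometric type. In the last case $\dim T=1$, the map $\Fp:T\to Y$ is algebraic, and the trace on $T^r$ of every Zariski closed set is w-closed.}

{\bf Proof.} (i) Necessity is clear, so assume (T). A proper inclusion of sheets lowers dimension, which gives (Z0). Lemma~\ref{proj} gives (Z1), together with the generic dimension of fibres.

Consider a decreasing sequence of non-empty Boolean combinations of w-closed sets. Their w-closures stabilise; let $E$ be a component of the limit. Each member of the sequence contains $E$ minus a proper analytic subset, so they have a common point by Baire's theorem.

In (Z2) the fibres other than $T$ are finite by simplicity. It is thus enough to bound the finite fibres of one weakly co-special set $E$. Let $\nu:Z'\to Z$ be the normalisation of its Zariski closure. As $E$ is a component of the trace of $Z$ on a power of $\U$, it is the image of an open subset of $Z'$. So the points of a finite fibre of $E$ lift to isolated points of a fibre of the morphism $Z'\to\C^{ml}$. The number of isolated points in the fibres of a morphism is bounded.

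\smallskip
(ii) By \ref{sheets}(ii) a proper infinite weakly special subset of $Y$ would give a proper infinite weakly co-special subset of $T$. So $Y$ is simple. A tuple $u$ lies on a sheet over $S$ exactly when $\Fp(u)\in S$, and these sheets have dimension $\dim S$. Hence $\cdim u=\cdim\Fp(u)$. The surjection $T\to Y$ therefore preserves and reflects closure, and induces an isomorphism of geometries.

\smallskip
(iii) The trichotomy and the dimension come from (ii) and \ref{thmB}. In the last case $\Fp$ is semi-algebraic on $Y^\sharp$ by \ref{jets}, hence on each translate of $Y^\sharp$. So the graph of $\Fp|_T$ is an irreducible analytic curve with a semi-algebraic open piece. By \ref{nash} it lies in an irreducible algebraic curve $G\subs\C^{mn}\times Y$. That is, $\Fp|_T$ is algebraic. Both projections of $G$ are non-constant, so they have finite fibres.

Fix a point $u_i$ on each of the finitely many components of $Y^\sharp$. If $T$ meets $\gamma\Omega^n$, it contains some $\gamma u_i$. The fibres of $\Fp|_T$ and the stabilisers of points are finite, so this happens for finitely many $\gamma$. Thus $T$ is semi-algebraic and closed in a semi-algebraic open set. By \ref{nash} the trace of a Zariski closed set on $T^r$ has finitely many components $K$, each of the dimension of its Zariski closure. Applying the correspondence $G^r$, we see that the Zariski closure of $\Fp(K)$ is an irreducible subvariety of $Y^r$ of dimension $\dim K$. It is weakly special by \ref{thmB}, and $K$ is a sheet over it. $\Box$
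\epk

\bpk\label{plus} {\bf Remarks.}
1. Parts (ii) and (iii) apply to the enlarged sets $T^+$ as well. The operation $T\mapsto T^+$ preserves inclusions, images and dimensions. So these sets define the same $\cdim\!$, and $Y$ is simple if $T^+$ is. In the algebro-geometric case the components of $T^+$ are points or sheets over $Y$. The proof of (iii) applies to each such sheet and to products of them, so its conclusions hold component by component.

2. In \cite{Z} the minimum defining $\cdim$ on $T^r$ is taken over closed subsets of $T^r$, in a topology whose existence is condition (T). This gives the same value for suitable $k$. Indeed, there are only countably many sheets over $k$-varieties. So, under (T), we can enlarge $k$ until the sheets over weakly special $k$-varieties are stable under taking components of intersections, and then intersect with $T^r$.
\epk

\end{document}
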